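\documentclass[aps,twocolumn,letterpaper]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sd}{\operatorname{sd}}

\begin{document}

\title{Equation of motion of domain walls in a Bose-Einstein condensate with density-dependent gauge field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Topological defects in a quantum fluid can respond to gauge fields very differently from the particles that form them.
Domain walls in a condensate with double-well dispersion have been reported to carry a charge-to-mass ratio $-2.0(5)$ times that of the atoms.
Here we derive the equation of motion of such a wall, for a general trap and a weak gauge field with arbitrary density dependence.
The wall responds to the electric field with exactly the charge-to-mass ratio of the atoms.
The anomaly comes from a second force, proportional to the gauge field itself, which acts on a mass that grows with the volume of the cloud.
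For a strongly coupled one-dimensional condensate on a ring, we prove this law from the full nonlinear mean-field equation.
For the published experiment it gives an apparent ratio of $-1.0$ with the nominal gauge coupling, and $-1.9$ with the coupling inferred from the static measurements.
It also predicts a positive ratio when the two domains are exchanged.
\end{abstract}

\maketitle

Synthetic gauge fields allow neutral atoms to imitate charged matter \cite{Goldman}.
When the field depends on the atomic density \cite{Edmonds,Clark,Gorg,Frolian}, matter acts back on it, and one can ask which charges and masses the resulting excitations carry.
Yao, Zhang and Chin addressed this question in a shaken optical lattice \cite{Yao}, where a Bose-Einstein condensate (BEC) splits into domains of opposite momentum \cite{Parker}.
They prepared a single domain wall and drove it by ramping the gauge field.
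Fitting the motion to that of a charged particle, they found a charge-to-mass ratio $-2.0(5)$ times that of the bare atoms, and left its explanation open.

Earlier theory gives the profile and energy of a wall at rest \cite{Liu}.
Chou and Sau showed that momentum conservation constrains the motion of walls in a uniform one-dimensional (1D) gas, and that a wall perfectly reflects long-wavelength phonons \cite{Chou}.
They also obtained the conductivity of a state with many walls.
Bhattacharjee, Moessner and Dutta studied static walls in density-dependent gauge fields, and listed the negative charge-to-mass ratio as an open question \cite{Bhattacharjee}.
To our knowledge, neither its sign nor its size has been derived.

In this work, we obtain the driven motion of the wall in closed form.
With $\hbar=1$, the condensate $\psi=\sqrt n\,e^{i\phi}$ has the energy
\begin{align}
H=\int\Big[&\alpha|(\partial_x^2+k_*^2)\psi|^2+\frac{|\nabla_\perp\psi|^2}{2m_0}\nonumber\\
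&+Vn+\frac g2n^2-W(n,t)\,\partial_x\phi\Big]d\mathbf r .\label{H}
\end{align}
Here $\pm k_*$ are the minima of the dispersion, $m^*=1/(8\alpha k_*^2)$ is the effective mass there, $m_0$ is the atomic mass, $V$ is the trap, and $g>0$ is the interaction strength.
The gauge field $A(n,t)$ enters through
\begin{equation}
W=\int_0^nu(n',t)\,dn',\qquad u=A/m^* .
\end{equation}
This term adds $iu\,\partial_x\psi$ to the Gross-Pitaevskii equation, and so produces the tilted dispersion $\alpha(k^2-k_*^2)^2-kA/m^*$ of Ref.~\cite{Yao}.
A bare atom in the electric field $\mathcal E=-\partial_tA$ has acceleration $\mathcal E/m^*$.

Consider a cloud with equilibrium density $n_0(\mathbf r)$, divided by a thin wall at $x=X_0$.
The left domain has volume $\V_1$ and momentum $s_1k_*$, where $s_1=\pm1$.
The right domain has volume $\V_2$ and the opposite momentum.
Our main result is that, to first order in $A$, the displacement of the wall is $X_s+X_{\rm osc}$, where
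\begin{equation}
\ddot X_s=\frac{\bar{\mathcal E}}{m^*}+\frac FM ,\label{law}
\end{equation}
\begin{equation}
F=2s_1k_*\!\int_{\rm wall}\!W\,dS,\qquad M=\frac{4k_*^2}{g}\,\frac{\V_1\V_2}{\V_1+\V_2}.\label{FM}
\end{equation}
The field $\bar{\mathcal E}=(\langle\mathcal E\rangle_1+\langle\mathcal E\rangle_2)/2$ is the mean of the volume averages over the two domains, and $W$ and $\mathcal E$ are evaluated at $n_0$.
The remainder $X_{\rm osc}$ is due to standing sound waves and stays bounded after a ramp.

Equation~\eqref{law} shows that the electric charge-to-mass ratio of the wall is $+1/m^*$ in every trap.
The force $F$ is the energy released per unit displacement when the favored domain grows.
It is proportional to $A$ rather than to $\partial_tA$, so it keeps acting after a ramp has ended.

The law follows from conditions at the wall.
Let $\nu$ and $\theta$ be the changes in density and phase, and let $s=\pm1$ be the sign of the local momentum.
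Inside each domain,
\begin{align}
\partial_t\theta&=-g\nu+sk_*u,\label{lin1}\\
\partial_t\nu&=-\nabla\cdot\mathbf J,\qquad \mathbf J=n_0\mathsf m^{-1}\nabla\theta-W\hat x,\label{lin2}
\end{align}
with the mass tensor $\mathsf m={\rm diag}(m^*,m_0,m_0)$.
Continuity of the phase fixes the local displacement $\zeta$ of the wall.
Conservation of atom number and momentum then fixes the phase gradient on both sides (see supplement):
\begin{equation}
\zeta=\frac{s_1}{2k_*}(\theta_2-\theta_1),\qquad \partial_x\theta_1=\partial_x\theta_2=0 .\label{bc}
\end{equation}
At $A=0$, the second condition is the perfect reflection found in Ref.~\cite{Chou}.
At $A\neq0$, it forces a current $J_x=-W$ through the plane $x=X_0$, whatever the pressure difference across it.

The excess number $N_1$ of atoms to the left of this plane therefore obeys $\dot N_1=\int_{\rm wall}W\,dS$.
Define $X_s=s_1(\langle\theta\rangle_2-\langle\theta\rangle_1)/2k_*$.
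Averaging Eq.~\eqref{lin1} over each domain gives
\begin{equation}
\dot X_s=-\frac{\langle u\rangle_1+\langle u\rangle_2}{2}+\frac{s_1gN_1}{2k_*}\Big(\frac1{\V_1}+\frac1{\V_2}\Big),\label{velocity}
\end{equation}
and one more time derivative gives Eq.~\eqref{law}.

Equation~\eqref{velocity} is a Josephson relation \cite{Anderson}, with the position of the wall in the role of the phase difference.
The gauge field pumps atoms across the wall, a difference in chemical potential builds up, and the wall moves at a speed set by that difference.
The kinetic energy of the wall is the compression energy of the two domains, which is why $M$ is extensive.
Inertia stored in the bulk and strong reflection of sound are also known for the interface between solid and superfluid helium \cite{Andreev,Castaing}.

In a box, the two terms of Eq.~\eqref{law} can be separated in time.
For a wall at the center of a box of length $2\ell$, and a field that vanishes for $t\le0$, the complete solution of Eqs.~\eqref{lin1}--\eqref{bc} is
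\begin{equation}
\dot\zeta=-u(t)+\frac{2s_1m^*c}{k_*n_0}\sum_{j\ge0}W\Big(t-\frac{(2j+1)\ell}{c}\Big),\label{box}
\end{equation}
where $c=\sqrt{gn_0/m^*}$ is the sound speed.
The wall moves like a bare atom until sound arrives from the ends of the box.
After a sudden change of $A$, its velocity then changes in equal steps, one per round trip, at the mean rate $F/M$.
The anomalous response thus requires confinement, and cannot be assigned to the wall alone.

The conditions \eqref{bc} assume that the wall stays thin, that the phase does not slip, and that no new walls appear.
In the supplement we prove all of this for a strongly coupled condensate on a 1D ring of length $L\to\infty$, with a slowly varying potential and any even number of walls.
For small fields of order $L^{-1/2}$ and times of order $L$, the wall trajectories of the full nonlinear equation converge to those given by Eqs.~\eqref{lin1}--\eqref{bc}.
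The displacements are of order $L^{1/2}$.
They greatly exceed the wall width, and lie beyond a Bogoliubov expansion around a fixed wall.
In higher dimensions, and at the edge of a cloud, our derivation is at the level of Thomas-Fermi hydrodynamics.

We now apply the law to the experiment of Ref.~\cite{Yao}.
There the left domain has rightward momentum, so $s_1=+1$.
We model the cloud as a Thomas-Fermi disk with chemical potential $\mu=2\pi\times170$~Hz and radius $R=20~\mu$m, with the wall at its center.
For $N$ atoms, Eq.~\eqref{FM} gives $M=2Nk_*^2/\mu=0.70\,Nm_0$, comparable to the mass of the entire cloud.

The density-dependent part of $A$ was ramped for $t_r=66$~ms and held for $2t_r$.
The trajectories were fitted by uniform acceleration followed by uniform motion.
Projecting our solution onto this shape gives an apparent charge-to-mass ratio, in units of the bare-atom value,
\begin{equation}
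\mathcal R=\gamma\Big(\frac58-0.96\,s_1\Gamma t_r\Big),\qquad\Gamma=\frac{4\mu}{3\pi k_*R}.\label{ratio}
\end{equation}
Here $\gamma$ is the density-dependent coupling in units of its nominal value.
The factor $5/8$ converts the density used in Ref.~\cite{Yao} to the volume average.
With $\Gamma=25.5~{\rm s}^{-1}$ we obtain $\mathcal R=-0.99\gamma$, and $X_{\rm osc}$ changes this by at most $0.13\gamma$.

The nominal coupling thus gives $\mathcal R=-1.0$, two standard deviations from the measured $-2.0(5)$.
Alternatively, identifying the measured static switching line with $F=0$ gives $\gamma=1.87(8)$ and $\mathcal R=-1.9$.
Neither value uses the dynamical data.
The theory accounts for the sign and for the size to within a factor of two.
It is not a precision comparison, because we have idealized the cloud and the fit (see supplement).

Three predictions distinguish Eq.~\eqref{law} from a particle with negative charge.
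First, exchanging the two domains reverses $F$ but not the electric term, so the same ramp should give $\mathcal R=+2.2\gamma$.
Second, a pulse of $A$ that returns to zero leaves a free atom at rest, but leaves the wall moving with mean velocity $\int F\,dt/M$.
Third, the anomalous motion is accompanied by a density difference between the domains.
By Eq.~\eqref{velocity}, it reaches about $0.15\gamma$ of the peak density at the end of the hold after the strongest ramp.

In summary, we have replaced the fitted charge-to-mass ratio of the domain wall by an equation of motion whose coefficients are all determined by the equilibrium cloud.
The wall has the electric response of a bare atom, together with a force from the gauge field that acts on an extensive mass.
The sign and size of its apparent charge can therefore be chosen through the trap, the ramp and the order of the domains.

\clearpage
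\widetext
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\noindent\textbf{Supplementary Material}

\section{Matching conditions at the domain wall}

This section uses the hydrodynamic approximation \cite{Stringari,Buggy}.
We treat the wall as a phase-coherent surface of negligible width and tension, as is done for nondissipative phase boundaries in classical fluids \cite{Benzoni}.
The argument applies to any even dispersion $\epsilon(k)$ with $\epsilon(k_*)=\epsilon'(k_*)=0$ and $\epsilon''(k_*)=1/m^*$.

Away from the wall, with $\mathbf k=\nabla\phi$, the equations of motion are
\begin{align*}
-\partial_t\phi&=\epsilon(k_x)+\frac{k_\perp^2}{2m_0}+V+gn-uk_x,\\
\partial_tn&=-\nabla\cdot\mathbf J,\qquad J_x=n\epsilon'(k_x)-W,\qquad\mathbf J_\perp=n\mathbf k_\perp/m_0 .
\end{align*}
Since $W$ has no explicit dependence on $x$, momentum obeys a local balance law, also inside the wall.
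Outside the wall it reads
\[
\partial_t(nk_x)+\partial_x\Pi+\nabla_\perp\cdot(k_x\mathbf J_\perp)=-n\,\partial_xV,\qquad
\Pi=\frac g2n^2+nk_x\epsilon'(k_x)-nuk_x .
\]
We set $n=n_0+\nu$ and $\phi=-\mu t-s_1k_*|x-X_0|+\theta$, with $gn_0=\mu-V$.
Counting $\nu$, $\theta$ and $u$ as first order gives Eqs.~\eqref{lin1} and \eqref{lin2}, and
\begin{equation}
\Pi=\frac g2n_0^2-n_0\,\partial_t\theta+\frac{sk_*n_0}{m^*}\,\partial_x\theta .\label{Pi}
\end{equation}

Let the wall lie at $x=X_0+\zeta(\mathbf r_\perp,t)$, and let $[\,\cdot\,]$ denote the value on its right minus the value on its left.
Phase continuity requires $s_1k_*\zeta+\theta_1=-s_1k_*\zeta+\theta_2$, that is,
\begin{equation}
[\theta]=2s_1k_*\zeta .\label{jump}
\end{equation}
Next we integrate the two balance laws across the wall.
Transverse fluxes enter multiplied by $\nabla_\perp\zeta$ and are of second order.
Number conservation gives $[J_x]=\dot\zeta[n]$.
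The right side is of second order, so $\partial_x\theta_1=\partial_x\theta_2$.
Momentum balance gives $[\Pi]=\dot\zeta[nk_x]$, or
\[
-n_0[\partial_t\theta]-\frac{s_1k_*n_0}{m^*}(\partial_x\theta_1+\partial_x\theta_2)=-2s_1k_*n_0\dot\zeta .
\]
By Eq.~\eqref{jump}, the first term equals the right side.
Hence $\partial_x\theta_1=-\partial_x\theta_2$, both gradients vanish, and we obtain Eq.~\eqref{bc}.
At the outer boundary of the cloud, the normal component of $\mathbf J$ is zero.

An exact solution provides a check.
If $V=0$ and $A$ does not depend on density, then $\psi(x+\int u\,dt,t)$ solves the full driven equation whenever $\psi(x,t)$ solves the undriven one.
A wall in an unbounded uniform gas then has velocity $-u$, in agreement with Eq.~\eqref{box} as $\ell\to\infty$.

\section{Solving for the motion of the wall}

In the box $|x|<\ell$, with $X_0=0$, the solution in the right domain that satisfies $\partial_x\theta=0$ at the wall is
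\[
\theta_2=-s_1k_*\int_0^tu\,dt'+G(t+x/c)+G(t-x/c).
\]
The condition $J_x(\ell)=0$ gives $\dot G(t+\ell/c)-\dot G(t-\ell/c)=m^*cW(t)/n_0$.
Its causal solution is
\[
\dot G(t)=\frac{m^*c}{n_0}\sum_{j\ge0}W\big(t-(2j+1)\ell/c\big).
\]
The left domain has $\theta_1(x)=-\theta_2(-x)$, and Eq.~\eqref{jump} yields Eq.~\eqref{box}.

In a smooth trap, $n_0$ vanishes at the edge of the cloud.
We define the position of the wall as the density-weighted mean $X=\lambda^{-1}\int n_0\zeta\,dS$, where $\lambda=\int_{\rm wall}n_0\,dS$.
The domain averages of $\theta$ contribute $X_s$, and the rest, $\theta^\perp=\theta-\langle\theta\rangle$, contributes $X_{\rm osc}$.
To bound the latter, we combine Eqs.~\eqref{lin1} and \eqref{lin2} into
\[
\partial_t^2\theta+\mathcal L\theta=u\,\partial_xV+sk_*\partial_tu,\qquad\mathcal L=-g\nabla\cdot n_0\mathsf m^{-1}\nabla ,
\]
with the Neumann condition at the wall.

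Take $u=u_1(\mathbf r)U(t)$ with the ramp $U=\min(t/t_r,1)$, and put $S_1=u_1\partial_xV$ and $S_2=sk_*u_1$.
A mode of $\mathcal L$ with frequency $\omega_j>0$ has the amplitude $S_{1j}z_j+S_{2j}\dot z_j$, where $S_{1j}$ and $S_{2j}$ are the mode components of the sources and
\[
z_j=\frac1{\omega_j^2}\int_0^t\big(1-\cos\omega_j(t-t')\big)\dot U(t')\,dt',\qquad
|z_j|\le\frac{1+2/(\omega_jt_r)}{\omega_j^2},\qquad|\dot z_j|\le\frac2{\omega_j^2t_r}.
\]
Let $\omega_1$ be the lowest nonzero frequency that is excited, and let $\sd$ denote the standard deviation over the volume of the domain.
Summing over modes gives, at all times,
\begin{equation}
\langle\theta\mathcal L\theta\rangle^{1/2}\le Y\equiv\frac1{\omega_1}\Big\{\Big(1+\frac2{\omega_1t_r}\Big)\sd(S_1)+\frac2{t_r}\sd(S_2)\Big\}.\label{Y}
\end{equation}
The divergence theorem gives $|\int_{\rm wall}n_0\theta^\perp dS|=\V|\langle\theta^\perp\partial_xn_0+n_0\partial_x\theta\rangle|$.
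We apply the Cauchy-Schwarz inequality to each term, using that $\langle\theta\mathcal L\theta\rangle$ is at least $\omega_1^2\langle(\theta^\perp)^2\rangle$ and at least $(g/m^*)\langle n_0(\partial_x\theta)^2\rangle$.
The result is
\begin{equation}
|X_{\rm osc}|\le\frac1{2k_*}\sum_{\rm domains}KY,\qquad
K=\frac\V\lambda\Big\{\frac{\sd(\partial_xn_0)}{\omega_1}+\sqrt{\frac{m^*\langle n_0\rangle}g}\Big\}.\label{osc}
\end{equation}
All growth of $X$ in time is therefore contained in Eq.~\eqref{law}.

\section{Convergence of the full dynamics in one dimension}

Here we make no hydrodynamic approximation.
Consider a ring of length $L$, and write $\xi=x/L$ and $\tau=t/L$.
Fix a smooth, positive, periodic function $n_0(\xi)$.
Fix also a step function $s(\xi)=\pm1$ that changes sign at $2p$ points $\xi_i$, and let $s_i$ be its value just to the left of $\xi_i$.
We take
\[
V=\mu-gn_0(x/L),\qquad u=\delta L^{-1/2}\,\tilde u(n,t/L),
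\]
where $\tilde u$ is a fixed smooth real function with $\tilde u(n,0)=0$.
After removing the phase $e^{-i\mu t}$, the equation of motion is
\begin{equation}
i\partial_t\psi=\alpha D^2\psi+g\nu\psi+iu\psi',\qquad D=\partial_x^2+k_*^2,\qquad\nu=n-n_0,\label{GP}
\end{equation}
where a prime denotes $\partial_x$.
The initial state is $\sqrt{n_0}\,e^{i\phi_0}$, with the profile $\phi_0'=-s_ik_*\tanh k_*(x-L\xi_i)$ of Ref.~\cite{Liu} around each wall.
These profiles are joined smoothly in the middle of the domains, and a constant $O(1/L)$ is added to $\phi_0'$ to make $\psi$ periodic.

\medskip
\noindent\textbf{Theorem.}
\textit{There is a $g_0$ such that, for every $g\ge g_0$ and $T>0$, there is a $\delta_0>0$ with the following property.
If $|\delta|\le\delta_0$ and $L$ is large, then for $0\le t\le TL$ the solution of Eq.~\eqref{GP} has no zeros and has exactly $2p$ walls, at positions $X_i(t)$.
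As $L\to\infty$, uniformly for $0\le\tau\le T$,
\begin{equation}
\frac{X_i(L\tau)-L\xi_i}{\sqrt L}\longrightarrow\frac{s_i}{2k_*}\big(\theta(\xi_i^+,\tau)-\theta(\xi_i^-,\tau)\big).\label{limit}
\end{equation}
Here $\theta$ solves Eqs.~\eqref{lin1} and \eqref{lin2} in the variables $(\xi,\tau)$, with $u=\delta\tilde u(n_0,\tau)$, zero initial data, and $\partial_\xi\theta=0$ at both ends of every domain.}
\medskip

A wall is defined precisely in step 2.
The proof combines an energy bound with local conservation laws, a strategy used for vortices in Refs.~\cite{Colliander,Lin}.
The lower bound on the energy of a wall is the Modica-Mortola argument \cite{Modica}.

Let $\|\cdot\|$ be the $L^2(dx)$ norm on the ring, and define
\[
E=\alpha\|D\psi\|^2+\frac g2\|\nu\|^2,\qquad
\Sigma=\frac83\alpha k_*^3\sum_in_0(\xi_i),\qquad\Delta=\frac83\alpha k_*^3\min n_0 .
\]
Direct integration gives $E(0)=\Sigma+o(1)$.
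Let $\vartheta=\phi-\phi_0$, with the phase followed continuously in time.
It is periodic as long as $\psi$ has no zeros.
We work on the largest interval $[0,t_1]\subset[0,TL]$ on which
\begin{equation}
E\le\Sigma+\Delta,\qquad\max|\vartheta|\le L^{3/4},\label{boot}
\end{equation}
and show in step 4 that $t_1=TL$.

The operator $iD^2$ is anti-Hermitian and commutes with $\partial_x$, so it drops out of all Sobolev energy estimates.
Since $u$ is real, the rest of Eq.~\eqref{GP} is symmetric hyperbolic.
The standard energy method \cite{Taylor} thus gives a unique smooth solution for as long as $\psi$ and $\psi'$ remain bounded, which step 1 ensures.
Constants $C$ below do not depend on $L$ or on $|\delta|\le1$.
In steps 1 and 2 they do not depend on $g\ge1$ or $T$ either.

\medskip
\textit{1. Bounds from the energy.}
We have $\|D\psi\|\le C$ and $\|\nu\|\le Cg^{-1/2}$.
On every unit interval, $\psi$ and $\psi''=D\psi-k_*^2\psi$ are then bounded in $L^2$, so $|\psi|+|\psi'|\le C$.
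Hence $|\nu'|\le C$, and $\max|\nu|^3\le C\|\nu\|^2\le C/g$.
For large $g$, the amplitude $\rho=|\psi|$ is therefore bounded away from zero, and $\rho'$ and $k=\phi'$ are bounded.
Write
\[
D\psi=e^{i\phi}(f+ih),\qquad f=\rho''-\rho q,\qquad h=2\rho'k+\rho k',\qquad q=k^2-k_*^2 .
\]
Then $\|f\|+\|h\|\le C$, and $(\rho q)'=\rho'q+2k(h-2\rho'k)$ is bounded pointwise by $C(|\rho'|+|h|)$.
With $\rho_0=\sqrt{n_0}$, integration by parts gives
\begin{align*}
\|\rho''\|^2&=\int f\rho''-\int\rho'(\rho q)'\le C\|\rho''\|+C\|\rho'\|(1+\|\rho'\|),\\
\|\rho'\|^2&\le\|\rho_0'\|^2+2\|\rho-\rho_0\|\,\|\rho''\|\le C/L+Cg^{-1/2}\|\rho''\| .
\end{align*}
These inequalities bound $\|\rho''\|$, and the definitions of $f$ and $h$ then bound $\|q\|$ and $\|k'\|$:
\begin{equation}
\|\rho''\|+\|q\|+\|k'\|\le C,\qquad\|\rho'\|^2\le C(g^{-1/2}+L^{-1}).\label{bounds}
\end{equation}
Expanding the squares gives $\int(f^2+h^2)\ge\int n(q^2+k'^2)-C\|\rho'\|$.
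Replacing $n$ by $n_0$ costs at most $C\max|\nu|$.
For $g\ge g_0$ and large $L$ we conclude that
\begin{equation}
\alpha\int n_0(q^2+k'^2)\le\Sigma+\tfrac54\Delta .\label{MM}
\end{equation}

\textit{2. Counting the walls.}
Fix a small $b>0$.
A wall is an interval on which $k$ passes from one of the values $\pm(k_*-b)$ to the other, staying strictly between them in its interior.
Its length is at most $C$, because $|q|\ge bk_*$ on it.
Since $q^2+k'^2\ge2|qk'|$, a wall at $\xi$ contributes at least
\[
2\alpha\big(n_0(\xi)-o(1)\big)\int_{-k_*+b}^{k_*-b}(k_*^2-k^2)\,dk=(1-e_b)\,\frac83\alpha k_*^3n_0(\xi)-o(1)
\]
to Eq.~\eqref{MM}, where $e_b\to0$ as $b\to0$.
We choose $b$ so that $(1-e_b)(\Sigma+2\Delta)>\Sigma+\frac32\Delta$.

Let $w=L^{7/8}$.
By Eq.~\eqref{boot}, the means of $k$ over the intervals of length $w$ to the left and right of $L\xi_i$ tend to $s_ik_*$ and $-s_ik_*$.
Each window $|x-L\xi_i|\le w$ therefore contains a wall.
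The number of walls on a ring is even, and two additional walls would violate Eq.~\eqref{MM}.
So there are exactly $2p$.

Let $X_i$ be any point of the $i$th wall, and let $s_X$ be the step function $s$ with its jumps moved to the $X_i$.
Between walls $s_Xk>-k_*+b$, so $|k-s_Xk_*|\le|q|/b$.
It follows that
\begin{equation}
\kappa\equiv k-s_Xk_*\quad\text{satisfies}\quad\|\kappa\|\le C.\label{kappa}
\end{equation}

\textit{3. Balance laws.}
For every fixed smooth periodic function $\chi(\xi)$ we claim that
\begin{align}
\frac d{dt}\int\chi\vartheta&=\int\chi(uk-g\nu)+O(1),\label{b1}\\
\frac d{dt}\int\chi\nu&=\int\chi'(4\alpha nkq-W)+O(1/L),\label{b2}\\
\frac d{dt}\int\chi\nu k&=\int\big(4\alpha k_*^2\chi'nq+\chi n_0'uk\big)+O(1/L).\label{b3}
\end{align}
We use that the $j$th $x$-derivative of $\chi$ is $O(L^{-j})$ pointwise and $O(L^{1/2-j})$ in norm.

For Eq.~\eqref{b1}, the phase obeys $\partial_t\phi=uk-g\nu-\alpha\,{\rm Re}(D^2\psi/\psi)$.
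We have $\int\chi D^2\psi/\psi=\int D\psi\,D(\chi/\psi)$.
With $a=\chi/\rho$, the second factor is $e^{-i\phi}(a''-aq-2ia'k-iak')$, whose norm is bounded by Eq.~\eqref{bounds}.

For Eq.~\eqref{b2}, the density obeys $\partial_tn=2\alpha\,{\rm Im}(\bar\psi D^2\psi)+\partial_xW$, so that exactly
\[
\frac d{dt}\int\chi\nu=\int\chi'\big(4\alpha\rho'h-4\alpha\rho kf-W\big)+2\alpha\int\chi''\rho h .
\]
Insert $f=\rho''-\rho q$.
Both terms containing $h$ are $O(1/L)$, and so is $\int\chi'\rho k\rho''=-\int\rho'(\chi'\rho k)'$.

For Eq.~\eqref{b3}, we start from the momentum,
\begin{align*}
\frac d{dt}\int\chi nk&=-{\rm Im}\int(2\chi\bar\psi'+\chi'\bar\psi)\,\partial_t\psi\\
&=\alpha\,{\rm Re}\int(4\chi'\bar\psi''+4\chi''\bar\psi'+\chi'''\bar\psi)D\psi+g\int\nu(\chi n)'-\int\chi'unk .
\end{align*}
Here ${\rm Re}(\bar\psi''D\psi)=|D\psi|^2+k_*^2nq-k_*^2\rho\rho''$.
After integrating the last term by parts, the kinetic contribution becomes $4\alpha k_*^2\int\chi'nq+O(1/L)$.
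Next, Eq.~\eqref{b1} with the test function $\partial_\xi(\chi n_0)$ gives
\[
\frac d{dt}\int\chi n_0k=\int(\chi n_0)'(g\nu-uk)+O(1/L).
\]
Subtracting, we obtain Eq.~\eqref{b3} with two further terms, $\frac g2\int\chi'\nu^2$ and $-\int\chi'u\nu k$.
Both are $O(1/L)$.

\medskip
\textit{4. Persistence of the bounds.}
The right side of Eq.~\eqref{b1} is $O(\sqrt L)$.
Take for $\chi$ a bump in the middle of a domain.
The mean of $\vartheta$ weighted by this bump is then $O(\sqrt L)$ for $t\le t_1$.
By Eq.~\eqref{kappa},
\[
\vartheta'=k_*(s_X-s)+\kappa_1,\qquad\kappa_1=\kappa-(\phi_0'-sk_*),\qquad\|\kappa_1\|\le C .
\]
Outside the windows $s_X=s$, so the Cauchy-Schwarz inequality gives $|\vartheta|\le C\sqrt L$ there.
Integrating across a window gives
\begin{equation}
\vartheta(L\xi_i+w)-\vartheta(L\xi_i-w)=2s_ik_*(X_i-L\xi_i)+O(L^{7/16}).\label{window}
\end{equation}
Hence $|X_i-L\xi_i|$, $\int|\vartheta'|$ and $\max|\vartheta|$ are all at most $C\sqrt L$.
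This improves the second bound in Eq.~\eqref{boot}.

The Hamiltonian $E-\int Wk$ changes only through the explicit time dependence of $W$.
Define $B[W]=\int\big(W(n,t)k-W(n_0,t)\phi_0'\big)$.
Then
\[
E(t)-E(0)=B[W]-\int_0^tB[\partial_tW]\,dt',\qquad
|B[W]|\le\frac{C|\delta|}{\sqrt L}\int(|\vartheta'|+|\nu|)\le C|\delta| .
\]
In the same way $|B[\partial_tW]|\le C|\delta|/L$, so $E\le\Sigma+o(1)+C(1+T)|\delta|$.
For small $\delta_0$ this is below $\Sigma+\Delta/2$.
Both bounds in Eq.~\eqref{boot} are thus strict at $t_1$, and by continuity $t_1=TL$.

\medskip
\textit{5. The limit.}
The functions $\sqrt L\,\nu$ and $\sqrt L\,\kappa$ are bounded in $L^2(d\xi)$, uniformly in $\tau$.
Along a subsequence they have weak limits $\hat\nu$ and $\hat\kappa$.
In each domain, take $\vartheta/\sqrt L$ outside the windows and extend it by its boundary values to the ends of the domain.
This function is bounded in $H^1(d\xi)$, and hence uniformly H\"older continuous in $\xi$.
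By Eq.~\eqref{b1}, its smooth local averages are Lipschitz in $\tau$.
It is therefore equicontinuous, and a further subsequence converges uniformly to a function $\theta$ with $\partial_\xi\theta=\hat\kappa$.
Equation~\eqref{b1} becomes Eq.~\eqref{lin1} for $\theta$ and $\hat\nu$.

In Eqs.~\eqref{b2} and \eqref{b3} we insert
\[
4\alpha kq=\kappa/m^*+O(\kappa^2),\qquad4\alpha k_*^2q=s_Xk_*\kappa/m^*+O(\kappa^2).
\]
The integrals of $|\chi'|\kappa^2$ and $|\chi'\nu\kappa|$ are $O(1/L)$.
Moreover $n\to n_0$, $k\to sk_*$ and $s_X\to s$ strongly in $L^2(d\xi)$.
We multiply both equations by $\sqrt L$, integrate from $\tau=0$, and pass to the limit.
With $\hat W=\delta\int_0^{n_0}\tilde u\,dn$, we obtain the time-integrated form, with zero initial values, of
\begin{align*}
\frac d{d\tau}\int\chi\hat\nu\,d\xi&=\int\Big(\frac{n_0}{m^*}\partial_\xi\chi\,\partial_\xi\theta+\chi\,\partial_\xi\hat W\Big)d\xi,\\
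\frac d{d\tau}\int s\chi\hat\nu\,d\xi&=\int s\Big(\frac{n_0}{m^*}\partial_\xi\chi\,\partial_\xi\theta+\chi\,\partial_\xi\hat W\Big)d\xi .
\end{align*}
Their sum and difference show that the first identity holds separately on the set $s=+1$ and on the set $s=-1$.
Domains of equal sign do not touch.
The identity therefore holds on each single domain, for every $\chi$ that is smooth up to its ends.
This is the weak form of Eq.~\eqref{lin2} with $\partial_\xi\theta=0$ at both ends.

Choosing for $\chi$ the Neumann eigenfunctions of $\mathcal L$ gives linear ordinary differential equations for the mode amplitudes, with zero initial data.
The limit is therefore unique, and the whole sequence converges.
Dividing Eq.~\eqref{window} by $\sqrt L$ gives Eq.~\eqref{limit}. \hfill$\square$

\medskip
For two walls, averaging the limit equations over each domain reproduces Eqs.~\eqref{law} and \eqref{FM}.
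The only change is that $\int_{\rm wall}W\,dS$ becomes $W(n_0(\xi_1),t)-W(n_0(\xi_2),t)$, since atoms also cross the second wall.
On a uniform ring this difference vanishes, and the walls move as bare atoms for any density dependence of $A$.
In a trap, the edge of the cloud takes the place of the second wall and carries no current.

\section{Analysis of the ramp experiment}

We use the following values from Ref.~\cite{Yao}: $k_*=0.15\pi/(532~{\rm nm})$, $m^*=0.7m_0$, $\mu=2\pi\times170$~Hz, and the radial trap frequency $\omega=2\pi\times8$~Hz.
As in that work, we take the vertical motion to be frozen.
The density is then $n_0=n_p(1-r^2/R^2)$, with $gn_p=\mu$, $R=\sqrt{2\mu/m_0\omega^2}=20.1~\mu$m and $k_*R=17.8$.
A central wall has $\V_1=\V_2=\pi R^2/2$ and $\lambda=4n_pR/3$.
We identify the density quoted in Ref.~\cite{Yao} with the weighted mean on the central stripe used in their static analysis, $\bar n=\int n_0^2dy/\int n_0dy=4n_p/5$.

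We write the gauge field as $A=A_s+\gamma\eta g_{ac}n$.
Here $A_s$ is the static part, $g_{ac}$ is the amplitude of the interaction modulation, and $\eta$ is the coefficient calculated in Ref.~\cite{Yao}.
That calculation is described as a shift of the chemical potential, which corresponds to $\gamma=1$.
Reading it as an energy per atom would instead give $\gamma=2$.

The static data offer an independent estimate.
The force $F$ on a central wall vanishes at $g_{ac}\bar n=2\epsilon_{\rm th}/\gamma$, where $\epsilon_{\rm th}=-A_s/\eta=2\pi\times21.5$~Hz.
The central momentum was observed to switch at $g_{ac}\bar n=2\pi\times23(1)$~Hz.
This gives $\gamma=1.87(8)$, provided that the prepared wall is close to mechanical equilibrium.
Since the preparation was not fully adiabatic, we quote results for both $\gamma=1$ and $\gamma=1.87$.

Let $g_{ac}$ change by $\Delta g_{ac}U(t)$, and put $u_0=\eta\,\Delta g_{ac}\bar n/m^*$.
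Define $U_1=\int_0^tU\,dt'$ and $U_2=\int_0^tU_1\,dt'$.
The bare-atom trajectory used for comparison in Ref.~\cite{Yao} is $-u_0U_1$.
The ramp changes the domain average of $u$ by $\frac58\gamma u_0U$, and $\int_{\rm wall}W\,dS$ by $\frac12\gamma u_0\lambda U$.
With $M=\pi k_*^2R^2/g$, Eq.~\eqref{law} gives the displacement relative to a run without a ramp,
\begin{equation}
X_s=-\gamma u_0\Big(\frac58U_1-s_1\Gamma U_2\Big),\qquad\Gamma=\frac{4\mu}{3\pi k_*R}=25.5~{\rm s}^{-1}.\label{traj}
\end{equation}

Consider a least-squares fit with uniform weight on $0\le t\le3t_r$, in which all ramps share their initial position and velocity and each has its own multiple of $U_1$.
The difference between two fitted multiples is the projection of the difference between the two trajectories onto $U_1$.
The slope of the fitted acceleration against the ramp rate therefore gives $\mathcal R=-\int XU_1\,dt\big/\big(u_0\int U_1^2\,dt\big)$.
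The required integrals are
\[
\int U_1\,dt=\frac{19}6t_r^2,\qquad\int U_1^2\,dt=\frac{313}{60}t_r^3,\qquad\int U_1U_2\,dt=\frac{361}{72}t_r^4 .
\]
They yield Eq.~\eqref{ratio}.
With $\Gamma t_r=1.68$, we find $\mathcal R=-0.99\gamma$ for $s_1=+1$ and $\mathcal R=+2.24\gamma$ for $s_1=-1$.

To bound the contribution of $X_{\rm osc}$, we reflect the modes of a half disk across the wall.
The excited modes become modes of the full disk that are even in both $x$ and $y$.
For $m^*=m_0$, the operator $\mathcal L$ has polynomial eigenfunctions with leading term $r^je^{il\varphi}$ and eigenvalue $\omega^2(j^2+2j-l^2)/2$, where $j=|l|,|l|+2,\dots$.
The lowest nonzero eigenvalue with even $l$ is $2\omega^2$.
Reducing $m^*$ can only raise it, so $\omega_1\ge\sqrt2\,\omega=71~{\rm s}^{-1}$.
On the half disk $u_1=\frac54\gamma u_0(1-r^2/R^2)$, and elementary integration gives
\[
\sd(\partial_xn_0)=0.529\,\frac{n_p}R,\qquad\sd(S_1)=0.283\,\frac{\gamma u_0\mu}R,\qquad\sd(S_2)=0.361\,\gamma u_0k_* .
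\]
Equations~\eqref{Y} and \eqref{osc} then give $K\le0.0284$~s and $|X_{\rm osc}|\le\gamma u_0\times14.1$~ms.
The resulting change of $\mathcal R$ is at most $0.13\gamma$.

This bound does not cover the idealizations of the model.
The surface tension $\frac83\varepsilon n/k_*$ \cite{Liu}, with barrier height $\varepsilon=2\pi\times4$~Hz, adds an acceleration $\Omega^2X$.
Here $\Omega^2=32\varepsilon\mu/[3\pi(k_*R)^3]\approx(4~{\rm s}^{-1})^2$, and we estimate its relative effect as $(3\Omega t_r)^2/12\approx5\%$.
The strongest ramp has $u_0=21~\mu$m/s and a final displacement of $5.2\gamma~\mu$m, which is up to half the radius and at the limit of linear response.
We have also neglected atom loss, thermal friction, and any initial offset of the wall.
Finally, the published ratio comes from discrete sampling times and from a line through the origin, which is sensitive to an offset common to all fitted accelerations.
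We have not refitted the data.
A direct fit of the measured trajectories to Eq.~\eqref{traj} would be a sharper test.

\end{document}
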